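\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ptw}{{\rm ptw}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Brownian fluctuations of flame fronts\\ in a weak random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Henderson and Souganidis showed that the fronts of the G-equation and of an eikonal equation, when advected by a small random flow, fluctuate according to a Hamilton-Jacobi equation forced by white noise. We give a short proof of their theorem. It traps the solution between explicit barriers in the frame of the front, and one computation covers both models, with or without viscosity and time dependence. The planar metric problem and its sharp a priori bounds are not needed. The same barriers weaken the condition on the time scale of the flow from $\alpha\ge1$ to $\alpha>2/3$.
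\end{abstract}

\section{Introduction}

A flat flame moving at unit speed through a weak random flow does not stay flat. This paper concerns the first correction to its position in two models of turbulent combustion. One is the G-equation, which expresses Huygens' principle in a moving fluid. The other is an eikonal equation, the logarithmic form of a linearized reaction-diffusion-advection equation. Majda and Souganidis~\cite{MS} showed that the two can predict different fronts.

\medskip

Mayo and Kerstein~\cite{MK} argued formally that, for a flow of size $\e$, the correction is of order $\e^{2/3}$ after a distance of order $\e^{-2/3}$, and that it solves a Hamilton-Jacobi equation forced by white noise. Henderson and Souganidis~\cite{HS} made this a theorem for both models. Our purpose is to give a simpler proof of their result.

\medskip

Points of $\R^n$, $n\ge2$, are written $(x,y)$ with $x\in\R^{n-1}$ and $y\in\R$. The flow is
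\[
	u(x,y,t)=\big(u_\perp(x,y,t),\,u_\parallel(x,t)w(y)\big),
\]
where $w$ is a bounded, centered, mixing process. Throughout,
\[
	\delta:=\e^{2/3}\qquad\text{and}\qquad a(x):=u_\parallel(x,0).
\]
Given a Brownian motion $W$ and $\nu\in\{0,1\}$, the correction is described by
\begin{equation}\label{eq:chi}
\begin{cases}
	d\chi+\big(\frac12|D\chi|^2-\frac\nu2\Delta\chi\big)\,d\xi=-a(x)\,dW(\xi)\quad&\text{in }\R^{n-1}\times(0,\infty),\\
	\chi=0&\text{on }\R^{n-1}\times\{0\}.
\end{cases}
\end{equation}
The front of a function $f$ at time $t$ is $\Gamma_t(f):=\{(x,y):f(x,y,t)=0\}$.

\subsubsection*{The G-equation}

For $\alpha\in(2/3,\infty]$, with the convention $\e^\infty=0$, the first model is
\begin{equation}\label{eq:G}
	G^\e_t+\e u(x,y,\e^\alpha t)\cdot DG^\e+|DG^\e|=0\quad\text{in }\R^n\times(0,\infty),\qquad G^\e(\cdot,0)=G_0.
\end{equation}
The following summarizes Theorem~\ref{thm:G} and Proposition~\ref{prop:G}.

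\begin{theorem}\label{thm:introG}
If $G_0$ is front-like, then
\[
	\Gamma_t(G^\e)=\{(x,y):y+\delta\chi^\e(x,\delta y,\delta t)=t\},
\]
where $\chi^\e$ converges in distribution, as $\e\to0$, to the solution of~\eqref{eq:chi} with $\nu=0$.
\end{theorem}

\subsubsection*{The eikonal equation}

For $\beta\in[2/3,\infty]$, the second model is
\begin{equation}\label{eq:v}
	v^\e_t+\e u(x,y,\e^\alpha t)\cdot Dv^\e+\frac12|Dv^\e|^2+\frac12=\frac{\e^\beta}2\Delta v^\e\quad\text{in }\R^n\times(0,\infty),\qquad v^\e(\cdot,0)=v_0.
\end{equation}
The following summarizes Theorem~\ref{thm:v} and Propositions~\ref{prop:v} and~\ref{prop:front}, which specify the admissible data.

\begin{theorem}\label{thm:introv}
For suitable front-like $v_0$, and for bounded $x$ and $\delta t$, the points of $\Gamma_t(v^\e)$ satisfy
\[
	y+\delta\chi(x,\delta t)=t+o(\delta)
\]
in distribution. Here $\chi$ solves~\eqref{eq:chi} with $\nu=0$ if $\beta>2/3$, and with $\nu=1$ if $\beta=2/3$.
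\end{theorem}

For $\alpha\ge1$ these are the main results of~\cite{HS}, where it is left open whether $\alpha\geq 1$ is necessary. The range $2/3<\alpha<1$ requires no additional argument here.

\subsubsection*{A simple example}

If $u_\parallel\equiv1$, then $\chi=-W$, and the front lies at $y=t+\delta W(\delta t)+o(\delta)$. Since $\delta^{3/2}=\e$, the process $t\mapsto\delta W(\delta t)$ is $\e$ times a Brownian motion.

\subsubsection*{Connections with earlier work}

The only earlier proof that we know is the one in~\cite{HS}. From it we take the formulation, the oscillating term $-\e u_\parallel\int_0^yw$ in the barriers, the use of Skorokhod's theorem, and the passage to general initial data in Sections~\ref{sec:G} and~\ref{sec:v}. The lines along which our barriers travel also appear there, as characteristics of a limiting equation. No result of~\cite{HS} is used in our proofs.

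\medskip

Adding an oscillating term to a solution of the limiting problem is in the spirit of Evans' perturbed test function method~\cite{Evans}. Multiplying a solution of a convex equation by a constant close to $1$ is a classical device; see Ishii~\cite{Ishii}. Comparison with a solution driven by a nearby smooth path comes from the pathwise theory of Lions and Souganidis~\cite{LS}, and Seeger~\cite{Seeger} used it for scaling limits of equations with mixing time dependence. What is new here is the barrier~\eqref{eq:Phi}, which combines these ideas with a shallow cone moving with the front.

\subsubsection*{Organization of the paper}

Section~\ref{sec:results} contains the precise statements. Section~\ref{sec:ptw} constructs the special solutions and proves their convergence. Sections~\ref{sec:G} and~\ref{sec:v} treat general initial data. The basic properties of~\eqref{eq:chi} are proved in Section~\ref{sec:chi}.

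\section{Assumptions and results}\label{sec:results}

\subsection{The assumptions}

The hypotheses on the data and on the flow are those of~\cite{HS}. An initial datum is called front-like if it satisfies the following.

\begin{assumption}\label{ass:data}
The function $G_0$ is locally bounded and $\underline G(y)\le G_0(x,y)\le\overline G(y)$, where $\underline G$ and $\overline G$ are locally Lipschitz, vanish at $0$, and are $C^1$ with positive derivative away from $0$.
\end{assumption}

A stationary process $w$ is a mild white noise if:
\begin{enumerate}[(i)]
\item $\|w\|_{C^1(\R)}\le M$ almost surely, for a constant $M$;
\item $E[w(0)]=0$ and $2\int_0^\infty E[w(0)w(y)]\,dy=1$;
\item $\int_0^\infty\varrho(y)^{1/p}dy<\infty$ for some $p>3/2$, where $\varrho(y)$ is the supremum of $|P(A\mid B)-P(A)|$ over events $B$ and $A$ determined by $w$ on $(-\infty,0]$ and $[y,\infty)$ respectively.
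\end{enumerate}

\begin{assumption}\label{ass:u}
The process $w$ is a mild white noise. The functions $u_\perp$ and $u_\parallel$ are deterministic and $C^2$ for $t\geq0$, and they are bounded together with their first and second derivatives.
\end{assumption}

We always take $\e\le1$ so small that $\e M\|u_\parallel\|_\infty\le1/2$. Define $W^\e$ by
\begin{equation}\label{eq:We}
	\delta W^\e(\delta y)=\e\int_0^yw(y')\,dy'.
\end{equation}
Donsker's theorem holds for bounded, centered, stationary sequences with summable strong mixing coefficients~\cite{DMR}. Applied to $\int_j^{j+1}w$, it shows that $W^\e$ converges in law to a standard Brownian motion. By stationarity, this holds in $C(\R)$ with the locally uniform topology.

\medskip

By a \emph{convergent sequence of environments} we mean a sequence $\e\to0$, together with deterministic functions $w=w_\e$ satisfying $\|w_\e\|_{C^1}\le M$, for which $W^\e$ converges locally uniformly on $\R$ to a path $W$. By Skorokhod's representation theorem~\cite{Bill}, along any sequence $\e\to0$ the laws of the $W^\e$ can be realized on one probability space so that almost every sample is such a sequence and $W$ is a Brownian motion. This is the only probabilistic input.

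\medskip

We say that $\chi^\e\to\chi$ on $\Sigma:=\R^{n-1}\times\{(\xi,\tau):\xi\ge\tau\ge0\}$ if
\begin{equation}\label{eq:conv}
	\chi^\e(x_\e,\xi_\e,\tau_\e)\to\chi(x,\xi)\quad\text{whenever}\quad \R^n\times[0,\infty)\ni(x_\e,\xi_\e,\tau_\e)\to(x,\xi,\tau)\in\Sigma.
\end{equation}
As in~\cite{HS}, the approximating points may lie outside $\Sigma$. Convergence in distribution on $\Sigma$ means that, along every sequence $\e\to0$, there are copies of $\chi^\e$ and $\chi$ for which~\eqref{eq:conv} holds almost surely. In particular, the laws converge weakly in $C(\Sigma)$.

\subsection{The G-equation}

Following~\cite{HS}, we call the special solutions below perturbed traveling waves.

\begin{theorem}\label{thm:G}
Let Assumption~\ref{ass:u} hold and let $\alpha>2/3$. There is $\chi^\e\in C(\R^n\times[0,\infty))$ such that
\begin{enumerate}[(i)]
\item $G^\e_\ptw(x,y,t):=y-t+\delta\chi^\e(x,\delta y,\delta t)$ solves the equation in~\eqref{eq:G};
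\item $\chi^\e$ converges in distribution on $\Sigma$ to the solution of~\eqref{eq:chi} with $\nu=0$;
\item $G^\e_\ptw(\cdot,0)$ is Lipschitz and $|G^\e_\ptw(x,y,0)-y|\le\e M\|u_\parallel\|_\infty|y|\le|y|/2$. In particular, it is front-like.
\end{enumerate}
\end{theorem}

This one solution determines the front for all front-like data.

\begin{proposition}\label{prop:G}
Under the same hypotheses, let $G^\e$ solve~\eqref{eq:G} with $G_0$ front-like. Then $\Gamma_t(G^\e)=\Gamma_t(G^\e_\ptw)$ for all $t$, and $\{G^\e\le0\}=\{G^\e_\ptw\le0\}$.
\end{proposition}

\subsection{The eikonal equation}

\begin{theorem}\label{thm:v}
Let Assumption~\ref{ass:u} hold, and let $\alpha>2/3$ and $\beta\ge2/3$. There is $\chi^\e\in C(\R^n\times[0,\infty))$ such that
\begin{enumerate}[(i)]
\item $v^\e_\ptw(x,y,t):=y-t+\delta\chi^\e(x,\delta y,\delta t)$ solves the equation in~\eqref{eq:v};
\item $\chi^\e$ converges in distribution on $\Sigma$ to the solution of~\eqref{eq:chi}, with $\nu=0$ if $\beta>2/3$ and $\nu=1$ if $\beta=2/3$;
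\item $v^\e_\ptw(\cdot,0)$ has the properties in Theorem~\ref{thm:G}(iii).
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:v}
Suppose in addition that $\beta=\infty$. Let $v^\e$ solve~\eqref{eq:v}, where $v_0$ is front-like and $v_0\ge v^\e_\ptw(\cdot,0)$. Then
\[
	\{G^\e_\ptw\le0\}\subset\{v^\e\le0\}\subset\{v^\e_\ptw\le0\}.
\]
\end{proposition}

Our waves are not the ones built in~\cite{HS}, and they need not be of the form $\rho(x,y)-t$ when $\alpha=\infty$. The next statement locates the front without reference to any choice of wave.

\begin{proposition}\label{prop:front}
Let $\alpha>2/3$ and $A>0$, and take a convergent sequence of environments with limit $W$. Let $f^\e$ be one of the following:
\begin{enumerate}[(a)]
\item a solution of~\eqref{eq:G} with $G_0$ front-like;
\item the solution of~\eqref{eq:v} with $\beta\ge2/3$, $v_0$ Lipschitz, and $|v_0-y|\le A\e|y|$;
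\item a solution of~\eqref{eq:v} with $\beta=\infty$, $v_0$ front-like, and $v_0\ge y-A\e|y|$.
\end{enumerate}
Let $\chi$ solve~\eqref{eq:chi}, with $\nu=1$ in case (b) if $\beta=2/3$, and $\nu=0$ otherwise. If $(x_\e,y_\e)\in\Gamma_{t_\e}(f^\e)$, and $x_\e$ and $\delta t_\e$ are bounded, then
\[
	y_\e=t_\e-\delta\chi(x_\e,\delta t_\e)+o(\delta).
\]
\end{proposition}

The data may depend on $\e$ and on the environment. The waves of~\cite{HS} start within $3\e\|u\|_\infty|y|$ of $y$, so case (c) includes all the data allowed in the version of Proposition~\ref{prop:v} given there.

\subsection{Discussion of the proof, notation, and standard facts}

\subsubsection*{Discussion of the proof}

The proof in~\cite{HS} first solves a stationary metric problem and derives sharp bounds for it. It then takes half-relaxed limits. Time dependence is added afterwards, and the case $\alpha=1$ needs a second limiting equation.

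\medskip

We instead write down an initial datum and estimate the solution directly, along one line $y-t=z$ at a time. On this line the slow variable $\delta y$ equals $\delta z+\delta t$. We may therefore evaluate the limiting profile at a \emph{time} rather than at a height. The only nonsmooth part of the barrier is then independent of $y$, so the diffusion in $y$ causes no difficulty.

\medskip

To confine the comparison to a neighborhood of the line, we add a cone of slope $\kappa$ centered on it. Since the cone moves at unit speed, its first-order contribution to the equation cancels. The remaining errors are $O(\kappa^2+\kappa\delta)$, which is negligible at the relevant order $\delta^2$ if $\kappa\ll\delta$. If also $\kappa\gg\e$, then away from the line the cone dominates everything that a flow of size $\e$ can do. We take $\kappa=\e^{3/4}$.

\subsubsection*{Notation and standard facts}

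We write $\jb{X}=(1+|X|^2)^{1/2}$. Solutions are understood in the viscosity sense~\cite{CIL}. We use their stability under locally uniform limits, and the fact that minima of super-solutions and maxima of sub-solutions are again super- and sub-solutions. We also use two classical facts about
\[
	f_t+b(X,t)\cdot Df+h(Df)+c(X,t)=\mu\Delta f\quad\text{in }\R^d\times(0,T),
\]
where $\mu\ge0$, $h$ is locally Lipschitz, and $b$ and $c$ are bounded and Lipschitz.
\begin{enumerate}[(V1)]
\item \emph{Comparison and existence}~\cite{GGIS,CIL}. Let $\underline f\le C\jb X$ be an upper semicontinuous sub-solution and $\overline f\ge-C\jb X$ a lower semicontinuous super-solution. If $\underline f(\cdot,0)\le g\le\overline f(\cdot,0)$ for a uniformly continuous $g$, then $\underline f\le\overline f$. Each Lipschitz initial datum has a unique continuous solution of at most linear growth.
\item \emph{Vanishing viscosity}~\cite{CL,Soug}. The solutions with zero initial datum converge uniformly, as $\mu\to0$, to the one with $\mu=0$.
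\end{enumerate}

For data that are only locally bounded, a solution is any locally bounded function whose upper and lower semicontinuous envelopes are a sub- and a super-solution and lie, at $t=0$, between the envelopes of the datum. As usual, solutions of~\eqref{eq:v} are required to be bounded below by $-C\jb{(x,y)}$ on bounded time intervals.

\medskip

Equation~\eqref{eq:chi} is interpreted pathwise, as in~\cite{DS,HS}. Let $\nu\in[0,1]$ and let $W$ be continuous with $W(0)=0$. Then $\chi$ is a solution if $\psi:=\chi+aW$ is continuous, bounded for bounded $\xi$, and a viscosity solution of
\begin{equation}\label{eq:psi}
	\psi_\xi+\frac12|D\psi-WDa|^2=\frac\nu2(\Delta\psi-W\Delta a),\qquad\psi(\cdot,0)=0.
\end{equation}

\section{The construction of the perturbed traveling waves}\label{sec:ptw}

We write both models as
\begin{equation}\label{eq:L}
	\cL f:=f_t+\e u(x,y,\e^\alpha t)\cdot Df+h(Df)-\frac{\delta\nu_\e}2\Delta f=0.
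\end{equation}
For~\eqref{eq:G}, $h=|\cdot|$ and $\nu_\e=0$. For~\eqref{eq:v}, $h=(|\cdot|^2+1)/2$ and $\nu_\e=\e^{\beta-2/3}$. In each case $\nu_\e\in[0,1]$, and $\nu_\e$ either equals $\nu$ or tends to $\nu=0$. Moreover, for small $(p,q)\in\R^{n-1}\times\R$,
\begin{equation}\label{eq:h}
	h(p,1+q)=1+q+\tfrac12|p|^2+O(q^2+|p|^4).
\end{equation}

\subsection{Two lemmas on the limiting equation}

The first lemma is proved in Section~\ref{sec:chi}. Paths vanish at $0$, and $\|\cdot\|$ is the supremum norm on $[0,T]$ or on $\R^{n-1}\times[0,T]$.

\begin{lemma}\label{lem:S}
For each $\nu\in[0,1]$ and each continuous path $W$, problem~\eqref{eq:chi} has a unique solution $S_\nu[W]$. For every $T>0$ it is uniformly continuous on $\R^{n-1}\times[0,T]$, and the following hold.
\begin{enumerate}[(i)]
\item If $\|V\|,\|W\|\le R$ and $\|V-W\|\le1/2$, then $\|S_\nu[W]\|\le C$ and $\|S_\nu[V]-S_\nu[W]\|\le C\|V-W\|$, where $C$ depends only on $R$, $T$, $n$, and $a$.
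\item If $V\in C^2$, then on $\R^{n-1}\times[0,T]$ the function $S_\nu[V]$ is Lipschitz, uniformly in $\nu$, and $|S_\nu[V](x,\xi)|\le\|a\|_\infty\|V'\|\,\xi$.
\item $\|S_\nu[W]-S_0[W]\|\to0$ as $\nu\to0$.
\end{enumerate}
\end{lemma}

The second lemma says that multiplication by $1\pm\theta$ makes room for errors in the gradient. Here and below, upper signs go with test functions touching from below, and lower signs with test functions touching from above.

\begin{lemma}\label{lem:convex}
Let $\psi$ solve~\eqref{eq:psi}, let $\theta\in(0,1)$, and let $k$ be $C^2$ in $x$ and $C^1$ in $\xi$. Set
\[
	F=(1\pm\theta)\psi+k\qquad\text{and}\qquad m=(1\pm\theta)aW+k.
\]
Then, in the viscosity sense,
\[
	\pm\Big(F_\xi+\frac12|DF|^2-\frac\nu2\Delta F\Big)\ge\pm k_\xi-\frac{|Dm|^2}{2\theta}-\frac{|\Delta m|}2.
\]
\end{lemma}

\begin{proof}
Put $\lambda=1\pm\theta$. If $\phi$ touches $F$, then $\varphi=(\phi-k)/\lambda$ touches $\psi$ from the same side. With $p=D\varphi-WDa$,
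\[
	\phi_\xi=\lambda\varphi_\xi+k_\xi,\qquad D\phi=\lambda p+Dm,\qquad\Delta\phi=\lambda(\Delta\varphi-W\Delta a)+\Delta m.
\]
Multiply the viscosity inequality for $\varphi$ by $\lambda$ and use, with $q=Dm$,
\[
	\pm\big(|\lambda p+q|^2-\lambda|p|^2\big)=\theta\lambda\,|p\pm q/\theta|^2-|q|^2/\theta\ge-|q|^2/\theta.\qedhere
\]
\end{proof}

\subsection{The reduction to a deterministic statement}

The main estimate says that an initial datum which is correct near the height $z$ produces a solution which is correct along the line $y-t=z$.

\begin{proposition}\label{prop:main}
Let $\alpha>2/3$, take a convergent sequence of environments with limit $W$, and set $\chi=S_\nu[W]$. Let $f^\e$ solve~\eqref{eq:L} with a Lipschitz datum $f_0^\e$ such that, for a constant $A$,
\begin{equation}\label{eq:H1}
	|f_0^\e(x,y)-y|\le A\e|y|\quad\text{in }\R^n.
\end{equation}
Let $z_\e\in\R$ satisfy $\delta z_\e\to\zeta\ge0$, and assume that, uniformly for $x\in\R^{n-1}$ and $|y-z_\e|\le\e^{-1/2}$,
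\begin{equation}\label{eq:H2}
	|f_0^\e(x,y)-y-\delta\chi(x,\zeta)|\le A\e|y-z_\e|+o(\delta).
\end{equation}
Then, uniformly for $x$ and $\delta t$ in bounded sets,
\begin{equation}\label{eq:concl}
	f^\e(x,z_\e+t,t)=z_\e+\delta\chi(x,\zeta+\delta t)+o(\delta).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:G} and~\ref{thm:v} using Proposition~\ref{prop:main}]
With $y^+=\max\{y,0\}$, set
\[
	f_0^\e(x,y):=y+\delta\,S_{\nu_\e}[W^\e]\big(x,\min\{\delta y^+,1/\e\}\big).
\]
The path $W^\e$ is $C^2$, and $|(W^\e)'|\le M\e/\delta^2$. By Lemma~\ref{lem:S}(ii), $f_0^\e$ is Lipschitz and satisfies~\eqref{eq:H1} with $A=M\|u_\parallel\|_\infty$. Let $f^\e$ be the solution of~\eqref{eq:L} given by (V1), and define $\chi^\e$ by
\[
	f^\e(x,y,t)=y-t+\delta\chi^\e(x,\delta y,\delta t).
\]
This gives (i) and (iii).

For fixed $\e$, stability and uniqueness show that $\chi^\e$ depends continuously on $W^\e$, in the locally uniform topologies, within the class $\|w\|_{C^1}\le M$. Its law is therefore determined by that of $W^\e$. Thus, for (ii), it suffices to prove~\eqref{eq:conv} for a convergent sequence of environments.

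Given points as in~\eqref{eq:conv}, let $z_\e=(\xi_\e-\tau_\e)/\delta$ and $\zeta=\xi-\tau\ge0$. If $|y-z_\e|\le\e^{-1/2}$, then $\delta y^+\to\zeta$ uniformly. By Lemma~\ref{lem:S}(i) and (iii), $S_{\nu_\e}[W^\e]$ converges, uniformly for bounded $\xi$, to the uniformly continuous function $\chi$. Hence~\eqref{eq:H2} holds. Now~\eqref{eq:concl} at $t=\tau_\e/\delta$ reads
\[
	\chi^\e(x_\e,\xi_\e,\tau_\e)=\chi(x_\e,\zeta+\tau_\e)+o(1),
\]
and the right hand side tends to $\chi(x,\xi)$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:main}}

Fix $T>0$. We work for $0\le\tau:=\delta t<T$ and write $z=z_\e$. Fix $\theta\in(0,1/2)$ and a $C^2$ path $V$ with $|V-W|\le\theta$ on $[0,\zeta+T]$. Constants $C$ do not depend on $\e$, $\theta$, or $V$. The symbols $O$ and $o$, and the phrase ``for small $\e$,'' refer to the limit $\e\to0$ with $\theta$ and $V$ fixed.

Let $\psi=S_{\nu_\e}[V]+aV$, which solves~\eqref{eq:psi} with $V$ and $\nu_\e$ in place of $W$ and $\nu$. By Lemma~\ref{lem:S}, on $\R^{n-1}\times[0,\zeta+T]$ it is Lipschitz uniformly in $\e$, and, for small $\e$,
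\begin{equation}\label{eq:psibd}
	|\psi|\le C\qquad\text{and}\qquad|\psi-aW-\chi|\le C\theta.
\end{equation}

\medskip

\emph{Step 1: a crude bound.} Let $B^\pm=y-t\pm\e(A\jb y+C_0t)$. Since $|DB^\pm-(0,1)|\le A\e$ and $|\Delta B^\pm|\le A\e$, we have $\pm\cL B^\pm\ge0$ for a large constant $C_0$. By~\eqref{eq:H1} and (V1),
\begin{equation}\label{eq:crude}
	B^-\le f^\e\le B^+.
\end{equation}

\medskip

\emph{Step 2: the barriers.} For a constant $K$ to be chosen, define
\begin{align}
	k^\pm(x,\tau;y)&:=-u_\parallel(x,\e^\alpha\tau/\delta)\,W^\e(\delta y)\pm\theta(1+\tau)(K+\jb x),\notag\\
	F^\pm(x,\tau;y)&:=(1\pm\theta)\psi(x,\zeta+\tau)+k^\pm(x,\tau;y),\notag\\
	\Phi^\pm(x,y,t)&:=y-t+\delta F^\pm(x,\delta t;y)\pm\e^{3/4}\jb{y-t-z}.\label{eq:Phi}
\end{align}
We use them in the slab $Q:=\{|y-t-z|<\e^{-1/2},\ 0\le\delta t<T\}$. There $\delta y=\zeta+\tau+o(1)$, so that, for small $\e$,
\begin{equation}\label{eq:close}
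	|W^\e(\delta y)-V(\zeta+\tau)|\le2\theta\quad\text{in }Q.
\end{equation}

We apply Lemma~\ref{lem:convex} to $F^\pm$, with $y$ as a parameter. The function $m$ of that lemma is
\[
	m=a\big[(1\pm\theta)V(\zeta+\tau)-W^\e(\delta y)\big]+\big[a-u_\parallel(x,\e^\alpha t)\big]W^\e(\delta y)\pm\theta(1+\tau)(K+\jb x).
\]
The first bracket is at most $C\theta$ in absolute value. Since $\alpha>2/3$, we have $\e^\alpha t\le T\e^\alpha/\delta\to0$. Hence the $x$-gradient of the second bracket is $o(1)$. Its Laplacian in $x$ is bounded and tends to zero locally uniformly, so it is $o(1)\jb x$. Therefore, in $Q$ and for small $\e$,
\[
	|D_xm|\le C\theta,\qquad|\Delta_xm|\le C\theta+o(1)\jb x,\qquad\pm k^\pm_\tau=\theta(K+\jb x)+o(1),
\]
with $C$ independent of $K$. For $K$ large, independently of $\theta$, and $\e$ small, the lemma gives
\begin{equation}\label{eq:F}
	\pm\Big(F^\pm_\tau+\frac12|D_xF^\pm|^2-\frac{\nu_\e}2\Delta_xF^\pm\Big)\ge\theta(K-C)+(\theta-o(1))\jb x\ge\theta\quad\text{in }Q.
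\end{equation}

\medskip

\emph{Step 3: $\Phi^+$ is a super-solution and $\Phi^-$ is a sub-solution in $Q$.} We drop the superscripts and first compute as if $F$ were smooth. Let $\pi=\pm\e^{3/4}\jb{y-t-z}$, and note that $\pi_t=-\pi_y$. By~\eqref{eq:We},
\[
	\Phi_t=-1+\delta^2F_\tau-\pi_y,\qquad D_x\Phi=\delta D_xF,\qquad\Phi_y=1+q,\quad\text{where }q=\pi_y-\e u_\parallel w.
\]
Both $q$ and $\Phi_{yy}=\pi_{yy}-\e u_\parallel w'$ are $O(\e^{3/4})$, and $D_xF=O(1)$ in $Q$. Using~\eqref{eq:h}, we find
\begin{align*}
	\e u\cdot D\Phi&=\e u_\parallel w+O(\e^{5/3}),\\
	h(D\Phi)&=1+\pi_y-\e u_\parallel w+\frac{\delta^2}2|D_xF|^2+O(\e^{3/2}),\\
	\delta\nu_\e\Delta\Phi&=\delta^2\nu_\e\Delta_xF+O(\delta\e^{3/4}).
\end{align*}
The terms $1$, $\pi_y$, and $\e u_\parallel w$ cancel in $\cL\Phi$. Since $\delta^2=\e^{4/3}$, what remains is
\begin{equation}\label{eq:LPhi}
	\cL\Phi=\delta^2\Big(F_\tau+\frac12|D_xF|^2-\frac{\nu_\e}2\Delta_xF+O(\e^{1/12})\Big).
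\end{equation}
By~\eqref{eq:F}, $\pm\cL\Phi^\pm\ge0$ for small $\e$.

This computation is valid in the viscosity sense. Indeed, let $\phi$ touch $\Phi^\pm$ at a point of $Q$ with $t>0$ and $y=y_0$. Since $\Phi^\pm$ is $C^2$ in $y$, at that point $\phi_y=\Phi^\pm_y$ and $\pm(\Phi^\pm_{yy}-\phi_{yy})\ge0$. Moreover, $\varphi:=\delta^{-1}(\phi-y+t-\pi)|_{y=y_0}$, as a function of $(x,\tau)$, touches $F^\pm(\cdot,\cdot\,;y_0)$ from the same side. At the contact point $D\varphi=O(1)$, because $F^\pm$ is Lipschitz in $x$ in $Q$, uniformly in $\e$. Thus $\pm\cL\phi$ is at least $\pm$ the right hand side of~\eqref{eq:LPhi} with $\varphi$ in place of $F$, and~\eqref{eq:F} applies to $\varphi$.

\medskip

\emph{Step 4: the ordering outside $Q$ and at $t=0$.} Let $d=|y-t-z|$, so that $\jb y+t\le d+C/\delta$. By~\eqref{eq:We}, $|\delta W^\e(\delta y)|\le M\e|y|$. Hence, outside $Q$, where $d\ge\e^{-1/2}$, and for small $\e$,
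\begin{equation}\label{eq:outside}
	\pm(\Phi^\pm-B^\pm)\ge\e^{3/4}d-C\e(d+1/\delta)-C\delta\ge\tfrac12\e^{1/4}-C\e^{1/3}>0.
\end{equation}
In $Q$, \eqref{eq:psibd} and~\eqref{eq:close} give
\begin{equation}\label{eq:Fchi}
	\big|F^\pm-\chi(x,\zeta+\tau)\mp\theta(1+\tau)(K+\jb x)\big|\le C\theta,
\end{equation}
with $C$ independent of $K$. Together with~\eqref{eq:H2}, this yields, in $Q\cap\{t=0\}$,
\[
	\pm(\Phi^\pm-f_0^\e)\ge\delta\theta(K-C)+(\e^{3/4}-A\e)d-o(\delta)\ge0,
\]
for $K$ large, again independently of $\theta$, and $\e$ small. We now fix $K$.

\medskip

\emph{Step 5: the comparison.} The function $\min\{\Phi^+,B^+\}$ is a super-solution in all of $\R^n\times(0,T/\delta)$. In $Q$ it is a minimum of super-solutions, and near any other point it equals $B^+$, by~\eqref{eq:outside}. It has linear growth and, by Step 4, lies above $f_0^\e$ at $t=0$. The symmetric statements hold for $\max\{\Phi^-,B^-\}$. Therefore (V1) gives $\Phi^-\le f^\e\le\Phi^+$. On the line $y=z+t$, this and~\eqref{eq:Fchi} imply that, for small $\e$,
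\[
	\big|\delta^{-1}\big(f^\e(x,z+t,t)-z\big)-\chi(x,\zeta+\delta t)\big|\le C\theta\jb x+\e^{1/12}.
\]
Let $\e\to0$ and then $\theta\to0$.\qed

\section{Front asymptotics for general data: the G-equation}\label{sec:G}

We use the invariance of the G-equation under relabeling of level sets. If $\gamma$ is smooth with $\gamma'>0$, then the chain rule and homogeneity show that $f\mapsto\gamma(f)$ preserves sub- and super-solutions. By stability, $\gamma(G^\e_\ptw)$ is a solution for every continuous increasing $\gamma$. Given $\underline G$ and $\overline G$ as in Assumption~\ref{ass:data}, let
\[
	\underline\gamma(s):=\underline G(\min\{2s,s/2\})\qquad\text{and}\qquad\overline\gamma(s):=\overline G(\max\{2s,s/2\}).
\]
Both are continuous and strictly increasing, and both vanish at $0$.

\begin{lemma}\label{lem:relabel}
If $f$ is an upper semicontinuous sub-solution of the G-equation and $f(\cdot,0)\le\overline G$, then $f\le\overline\gamma(G^\e_\ptw)$. If $f$ is a lower semicontinuous super-solution and $f(\cdot,0)\ge\underline G$, then $f\ge\underline\gamma(G^\e_\ptw)$.
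\end{lemma}

\begin{proof}
Since $|G^\e_\ptw(x,y,0)-y|\le|y|/2$, we have $\overline G(y)\le\overline\gamma(G^\e_\ptw(x,y,0))$. The functions $\arctan f$ and $\arctan\overline\gamma(G^\e_\ptw)$ are thus a bounded sub-solution and a bounded solution, ordered at $t=0$. The second is uniformly continuous at $t=0$, so (V1) applies. The other claim is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Applying Lemma~\ref{lem:relabel} to the two envelopes of $G^\e$ gives
\[
	\underline\gamma(G^\e_\ptw)\le G^\e\le\overline\gamma(G^\e_\ptw).
\]
Hence $G^\e$ and $G^\e_\ptw$ are positive, zero, and negative on the same sets.
\end{proof}

\section{Front asymptotics for general data: the eikonal equation}\label{sec:v}

Suppose that $\beta=\infty$ and $v_0$ is front-like. Since $|p|\le(|p|^2+1)/2$, the upper envelope of $v^\e$ is a sub-solution of the G-equation. Lemma~\ref{lem:relabel} then gives
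\begin{equation}\label{eq:vG}
	v^\e\le\overline\gamma(G^\e_\ptw).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:v}]
The first inclusion follows from~\eqref{eq:vG}. The second follows from $v^\e_\ptw\le v^\e$, which holds by (V1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
In each case there are solutions $f_1^\e$ and $f_2^\e$ of equations of the form~\eqref{eq:L}, with the same $\nu$ and with Lipschitz data satisfying~\eqref{eq:H1}, such that
\[
	f_1^\e\le0\le f_2^\e\quad\text{at }(x_\e,y_\e,t_\e).
\]
In case (a) take both to be $G^\e_\ptw$, and in case (b) take both to be $f^\e$. In case (c) let $f_1^\e$ solve~\eqref{eq:v} with datum $y-A\e|y|$, let $f_2^\e=G^\e_\ptw$, and use (V1) and~\eqref{eq:vG}.

Set $z_\e=y_\e-t_\e$. The bound~\eqref{eq:crude}, which uses only~\eqref{eq:H1}, gives $|z_\e|\le C\e(|z_\e|+1/\delta)$, and so $z_\e=O(\e^{1/3})$. Since $\chi(\cdot,0)=0$ and $\e|z_\e|=o(\delta)$, condition~\eqref{eq:H1} implies~\eqref{eq:H2} with $\zeta=0$. By Proposition~\ref{prop:main}, both $f_1^\e$ and $f_2^\e$ equal $z_\e+\delta\chi(x_\e,\delta t_\e)+o(\delta)$ at $(x_\e,y_\e,t_\e)$. The claim follows.
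\end{proof}

\section{Well-posedness and stability of~\eqref{eq:chi}}\label{sec:chi}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Fix $T$, and consider paths bounded by $R$ on $[0,T]$. The constants $C$ are as in (i).

\medskip

\emph{Step 1: smooth paths.} For a path $V\in C^2$, problem~\eqref{eq:chi} is equivalent to
\begin{equation}\label{eq:smooth}
	\chi_\xi+\frac12|D\chi|^2+aV'=\frac\nu2\Delta\chi,\qquad\chi(\cdot,0)=0.
\end{equation}
By (V1), this has a unique solution $S_\nu[V]$. Comparison with $\pm C\xi-aV$ gives $\|S_\nu[V]\|\le C$. Comparison with $\pm\|a\|_\infty\|V'\|\xi$ gives the inequality in (ii).

Translating the solution by $(x',\xi')$, with $\xi'\ge0$, changes the source term and the initial datum by at most a multiple of $|x'|+\xi'$. The multiple depends only on $\|a\|_{C^1}$ and $\|V\|_{C^2}$. One more comparison gives the Lipschitz bound in (ii).

\medskip

\emph{Step 2: dependence on the path.} Let $W$ be continuous and let $\psi$ be any bounded continuous solution of~\eqref{eq:psi}. Let $V\in C^2$ and $\theta\in(0,1/2]$ satisfy $\|V-W\|\le\theta$. Apply Lemma~\ref{lem:convex} with $k=-aV\pm K\theta\xi$. Then
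\[
	m=a\big[(1\pm\theta)W-V\big]\pm K\theta\xi,
\]
so $|Dm|+|\Delta m|\le C\theta$. For $K$ large, $(1\pm\theta)\psi+k$ is therefore a super-solution (upper sign) or a sub-solution (lower sign) of~\eqref{eq:smooth}. By (V1),
\[
	(1-\theta)\psi-C\theta\le S_\nu[V]+aV\le(1+\theta)\psi+C\theta.
\]
The middle term is bounded by $C$, and hence
\begin{equation}\label{eq:stab}
	\|(\psi-aW)-S_\nu[V]\|\le C\theta.
\end{equation}

\medskip

\emph{Step 3: continuous paths.} Given $W$, choose $C^2$ paths $V_j\to W$ uniformly. By~\eqref{eq:stab}, the sequence $S_\nu[V_j]$ is Cauchy. Its limit $S_\nu[W]$ is bounded and uniformly continuous, and it solves~\eqref{eq:chi} by the stability of~\eqref{eq:psi}. By~\eqref{eq:stab} again, it is the only solution, and (i) follows by approximation. Finally, (iii) holds for $C^2$ paths by (V2). It extends to all $W$ because the constant in (i) does not depend on $\nu$.
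\end{proof}

\end{document}
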